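\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage[left=2.6cm,right=2.6cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\mathbf e_r}
\newcommand{\et}{\mathbf e_\theta}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\qq}{\mathfrak q}
\newcommand{\pp}{\mathfrak p}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

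\title[CMC surfaces in nonconvex cones]{Alexandrov's theorem holds in a cone of $\R^3$\\ only if the cone is convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53A10, 53C42, 35J93, 35B25}
\keywords{CMC surfaces, Nonconvex cones, Free boundary, Alexandrov's theorem, Gluing}

\begin{abstract}
In a smooth convex cone, a compact embedded surface of constant mean curvature which meets the boundary orthogonally is known to be a piece of a sphere. We prove the converse in $\R^3$: every smooth nonconvex cone contains infinitely many noncongruent such surfaces, with the same mean curvature and with unbounded area. No symmetry, genericity or spectral assumption is made.

The surfaces are discs or annuli, formed by long chains of hemispheres joined by small necks. Each concave arc of the cross-section of the cone produces a sequence of them.
\end{abstract}

\maketitle

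\section{Introduction}

Let $D$ be a connected open subset of the unit sphere $\Sph^2$, with nonempty boundary of class $C^\infty$, and let
$$
\Sigma_D:=\{rp;\ r>0,\ p\in D\}\subset\R^3 .
$$
Given $H>0$, by a \emph{free boundary $H$-surface} in $\Sigma_D$ we mean a smooth, compact, connected, embedded surface $\Gamma\subset\overline{\Sigma_D}\setminus\{0\}$, with $\partial\Gamma=\Gamma\cap\partial\Sigma_D\neq\emptyset$, which has constant mean curvature (CMC) equal to $H$ and is orthogonal to $\partial\Sigma_D$. The mean curvature is normalized to be $1$ on the unit sphere. These surfaces bound the critical points of the relative perimeter in $\Sigma_D$ under a volume constraint. The spherical cap $\partial B_{1/H}\cap\overline{\Sigma_D}$ is always one of them, and the basic question is for which cones there are nonspherical ones.

Convex cones are well understood in every dimension. Lions and Pacella \cite{LP} proved that the sectors centered at the vertex are isoperimetric, and Ritor\'e and Rosales \cite{RR} classified the stable critical points. The counterpart of Alexandrov's soap bubble theorem is due to Choe and Park \cite{CP} and, with a complete statement and proof, to Pacella and Tralli \cite[Theorem 1.2 and Section 6]{PT}.

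\begin{theoremA}
If $\Sigma_D$ is convex, a free boundary $H$-surface in $\Sigma_D$ is either the spherical cap centered at the vertex or a hemisphere lying on a flat portion of $\partial\Sigma_D$.
\end{theoremA}

The results available for nonconvex cones suggest that convexity could be relaxed. Baer and Figalli \cite{BF} showed that sectors remain isoperimetric in almost convex cones. Iacopetti, Pacella and Weth \cite{IPW} found that the cap loses its stability when the first nontrivial Neumann eigenvalue $\lambda_1(D)$ goes below $2$. If $\lambda_1(D)<2$ and $D$ has area less than $2\pi$, they obtained another CMC surface by minimizing the perimeter. This has led to the idea that an eigenvalue, rather than convexity, should govern such rigidity properties (see \cite{Afonso} and \cite[Section 4]{PT25}). Recently Iacopetti and Pacella \cite{IP} began the study of the whole solution set in the class of radial graphs. For a generic $D$ whose Neumann spectrum does not contain $2$, they proved that all CMC radial graphs are nondegenerate, and that finitely many of them satisfy any given $C^{2,\alpha}$ bound.

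We show that in Theorem A convexity cannot be relaxed at all.

\begin{theorem}\label{thm:main}
Let $D\subset\Sph^2$ be as above and let $H>0$. The following are equivalent:
\begin{enumerate}[label=(\roman*),leftmargin=3em]
\item the cone $\Sigma_D$ is convex;
\item every free boundary $H$-surface in $\Sigma_D$ is a piece of a sphere;
\item up to congruence, $\Sigma_D$ contains finitely many free boundary $H$-surfaces;
\item the free boundary $H$-surfaces in $\Sigma_D$ have uniformly bounded area.
\end{enumerate}
\end{theorem}

This follows from an existence theorem. Let $\kappa$ be the geodesic curvature of $\partial D$, with the sign for which convex domains have $\kappa\geq0$. By scaling we may take $H=1$.

\begin{theorem}\label{thm:exist}
Let $I$ be any connected component of $\{\kappa<0\}\subset\partial D$, and let $\ell$ be its length. For every sufficiently large integer $k$ there is a free boundary $1$-surface $\Gamma_k$ in $\Sigma_D$ such that, as $k\to\infty$,
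$$
\operatorname{Area}(\Gamma_k)=2\pi k\,(1+o(1)),\qquad \frac{\ell}{2k}\,\Gamma_k\longrightarrow\overline I\quad\text{in the Hausdorff distance.}
$$
The surface $\Gamma_k$ is a disc if $I$ is an arc, and an annulus if $I$ is a whole component of $\partial D$.
\end{theorem}

In particular, no lower bound on $\lambda_1(D)$ implies the conclusion of Theorem A, since small nonconvex domains have $\lambda_1(D)$ as large as we like. The theorem also applies to the nonconvex cones covered by \cite{BF}, where the sector is still isoperimetric. Moreover, the surfaces $\Gamma_k$ are not radial graphs, and they show that beyond the class studied in \cite{IP} the solution set is infinite for every nonconvex $D$, generic or not. We make no claim about cones in higher dimensions.

Our proof is by gluing. The method, with its balancing conditions and dislocations, goes back to Kapouleas \cite{Kap}. We use the flux of Korevaar, Kusner and Solomon \cite{KKS}, and weighted spaces as in Mazzeo and Pacard \cite{MP}. The closest works are those of Butscher and Mazzeo \cite{BM} and Butscher \cite{Bu}, to which we owe the idea that a curvature gradient can balance a long chain of spheres with varying neck sizes. They consider surfaces without boundary in a Riemannian manifold, where the force comes from the scalar curvature. Axial symmetry is assumed in \cite{BM}, and the existence of a nondegenerate limit curve is assumed in \cite{Bu}. In the free boundary setting, single hemispheres were constructed by Fall \cite{Fall} and half tubes by Fall and Mahmoudi \cite{FM}. Chains of boundary spikes for a semilinear Neumann problem appear in \cite{ACW}.

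\medskip
Let us describe the mechanism. A unit hemisphere lying on $\partial\Sigma_D$, at a large distance $r$ from the vertex, feels a potential proportional to $V=-\kappa/r$. A small embedded neck between two hemispheres pulls them together, with a force proportional to its radius $\eps$. A chain of hemispheres thus behaves like a string in the potential $V$, and the surface can be embedded only if the tension is positive. Since $V$ is homogeneous of degree $-1$, each arc $\{r=R\}$ is an equilibrium of the string, with tension $V$. This tension is positive exactly where the cone is concave.

The difficulty is at the ends of the chain. We assume nothing about the zeros of $\kappa$, so the force may oscillate and vanish to infinite order just where the chain has to stop. The key point is that a neck lengthens the distance between the centers by $2\eps\log(1/\eps)$, so that the string is slightly elastic. We arrange the gluing so that this effect exceeds all errors by a logarithm. An identity related to dilations then forces the chain to stop strictly inside the concave region, where $|\kappa|$ is of order $R^{-1}\log R$. This gives enough control of the ends to replace nondegeneracy by a topological argument.

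The paper is organized as follows. In Section 2 we introduce a discrete system for the centers and the fluxes, and state that its solutions produce CMC surfaces. This is proved in Sections 3--5. Section 6 contains the estimates for discrete chains. We solve the discrete system in Section 7 when $I$ is an arc, and in Section 8 when $I$ is a closed curve. Section 9 contains the proof of the two theorems, and the Appendix collects the facts we need on Delaunay necks.

\subsection*{Notation and conventions}
\begin{itemize}
\item $\HH_g$ is the sum of the principal curvatures in the metric $g$, so the equation to solve is $\HH_g=2$.
\item $h>0$ is a small parameter, and
$$
R:=\frac2h,\qquad \tau:=\frac h{16}\log\frac1h .
$$
We often use that $\tau^2\ll h\ll\tau$.
\item The positive constants $c,C$, and those in $O(\cdot)$, depend only on $D$ and $I$. In particular they do not depend on the number of hemispheres. The symbol $o(1)$ refers to $h\to0$ and is uniform with respect to all indices.
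\end{itemize}

\section{Geometric setting and the discrete problem}

Let $\gamma:\R/\ell_0\Z\to\Sph^2$ parametrize by arclength the component of $\partial D$ containing $I$. Let $\mathbf n$ be its inner unit normal in $\Sph^2$, and set $f:=-\kappa\circ\gamma$, so that $\mathbf n'=f\gamma'$. We consider the flat surface
$$
W:=(0,\infty)\times\R/\ell_0\Z,\qquad\text{with metric } dr^2+r^2d\theta^2,
$$
its orthonormal polar frame $(\er,\et)$, and the function
$$
V(r,\theta):=\frac{f(\theta)}r .
$$
Locally we identify $W$ with the plane by polar coordinates. Thus we can subtract nearby points and compare vectors at nearby points, and a point $y$ is identified with the vector $r\er$. By homogeneity, $y\cdot\nabla V(y)=-V(y)$.

The map $\Psi(r,\theta,z):=r\gamma(\theta)+z\mathbf n(\theta)$ embeds the region $\{0\le z\le cr\}$ of $W\times\R$ into $\overline{\Sigma_D}\setminus\{0\}$, and its value lies on $\partial\Sigma_D$ exactly when $z=0$. The pull-back of the Euclidean metric is
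\begin{equation}\label{eq:metric}
g=dr^2+(r+zf)^2d\theta^2+dz^2=g_0+2zB+z^2B^2,\qquad B:=V\,\et\otimes\et ,
\end{equation}
where $g_0$ is the flat product metric of $W\times\R$. We have $\tr B=V$ and $|\nabla^jB|\le C_jr^{-1-j}$. Geometric notions refer to $g_0$ unless $g$ is indicated.

Fix a finite connected graph with at least one edge. We write $i\sim j$ for adjacent vertices, and on each edge we choose an initial vertex. A \emph{configuration} $(y,G)$ consists of a point $y_i\in W$ for each vertex, and of a vector $G_{ij}$ at $y_i$ for each edge with initial vertex $i$. When $y_j$ is close to $y_i$ we put $G_{ji}:=-G_{ij}$. The points $Ry_i$ will be the centers of the hemispheres, and the $G_{ij}$ will be the rescaled fluxes through the necks. Set
$$
K(G):=|G|+\frac\tau2|G|^2,\qquad \Phi(G):=(1+\tau|G|)\,\frac{G}{\max\{|G|,h^3\}} .
$$
The discrete system is
\begin{align}
y_j-y_i&=h\,\Phi(G_{ij})+h^2\zeta_{ij}&&\text{for every edge},\label{eq:L}\\
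\sum_{j\sim i}G_{ij}&=h\,\nabla V(y_i)+h^2\xi_i&&\text{for every vertex}.\label{eq:B}
\end{align}

The errors $\zeta,\xi$ are treated as unknowns, together with two more families of auxiliary vectors. Given constants $C_1,C_2,C_3$, let $\KK$ be the set of families $\qq=(\omega_{ij},\zeta_{ij},s_{ij},\xi_i)$ of vectors tangent to $W$ such that
$$
\omega_{ji}=-\omega_{ij},\quad \zeta_{ji}=-\zeta_{ij},\quad s_{ji}=s_{ij},\qquad
|\omega_{ij}|\le C_1,\quad |\zeta_{ij}|,|s_{ij}|\le C_2,\quad |\xi_i|\le C_3 .
$$
Each vector is specified by its polar components at $y_i$, where for an edge $i$ is the initial vertex. So $\KK$ is a fixed product of discs.

We call a configuration \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*),leftmargin=3.5em]
\item $\frac12\le r(y_i)\le2$ and $h^3\le|G_{ij}|\le2\max|f|$;
\item two vectors $G_{ij}$, $G_{ij'}$ with $j\ne j'$ form an angle at least $\pi/3$;
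\item on every edge, $y_j-y_i=h\Phi(G_{ij})+h^2\zeta^0_{ij}$ for some vector $\zeta_{ij}^0$ with $|\zeta^0_{ij}|\le C_2$.
\end{enumerate}
We call it \emph{separated} if $\dist(y_i,y_j)\geq\frac65h$ for all distinct nonadjacent vertices.

\begin{proposition}\label{prop:red}
The constants $C_1,C_2,C_3$ can be chosen so that the following holds for all small $h$, uniformly with respect to the graph. There is a continuous map $(y,G,\qq)\mapsto\TT(y,G,\qq)\in\KK$, defined for $(y,G)$ admissible and $\qq\in\KK$, with this property: if $(y,G)$ is admissible and separated, $\qq=\TT(y,G,\qq)$, and \eqref{eq:L}--\eqref{eq:B} hold, then $\Sigma_D$ contains a free boundary $1$-surface $\Gamma$.

This surface consists of one disc for each vertex, two discs being joined along a boundary arc for each edge. The disc of the vertex $i$ has area $2\pi+o(1)$ and lies within distance $2$ of $\Psi(Ry_i,0)$.

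If $f$ is constant, the conclusion remains true when, at one vertex, only the radial component of \eqref{eq:B} is assumed.
\end{proposition}

We shall use this proposition through a variant of the Poincar\'e--Miranda theorem.

\begin{lemma}\label{lem:fix}
Let $\mathcal P=\prod_l[\pp_l^-,\pp_l^+]$ be a box, and suppose that a configuration $(y,G)$ depends continuously on $(\pp,\qq)\in\mathcal P\times\KK$. For each $l$ let $F_l:\mathcal P\times\KK\to\R$ be continuous, with $F_l\le0$ where $\pp_l=\pp_l^-$ and $F_l\geq0$ where $\pp_l=\pp_l^+$. Then there is a point $(\pp,\qq)$ at which all the $F_l$ vanish and at which, if the configuration is admissible, $\qq=\TT(y,G,\qq)$.
\end{lemma}

\begin{proof}
The points giving an admissible configuration form a closed set. By Tietze's theorem and projection onto the convex set $\KK$, we can extend $\TT(y,G,\qq)$ from this set to a continuous map $\widetilde\TT:\mathcal P\times\KK\to\KK$. Let $\Pi$ be the projection onto $\mathcal P$. By Brouwer's theorem, the map $(\pp,\qq)\mapsto(\Pi(\pp-F),\widetilde\TT)$ has a fixed point. There $F_l=0$ if $\pp_l$ is an interior point. If $\pp_l=\pp_l^+$ the fixed point equation gives $F_l\le0$, so again $F_l=0$. The case $\pp_l=\pp_l^-$ is analogous.
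\end{proof}

\section{Approximate solutions}

By \emph{gluing data} we mean points $x_i\in W$ with $R/2\le r(x_i)\le 2R$ and, for each edge, a point $p_{ij}=p_{ji}\in W$, a unit vector $u_{ij}=-u_{ji}$ tangent to $W$, and a number
$$
\eps_{ij}=\eps_{ji}\in[h^4/32,\ h\max|f|].
$$
We require that $u_{ij}$ and $u_{ij'}$ form an angle at least $1$ when $j\neq j'$, and that the \emph{dislocations}
\begin{equation}\label{eq:disl}
d_{ij}:=p_{ij}-x_i-\Bigl(1+\eps_{ij}\log\frac1{\eps_{ij}}\Bigr)u_{ij}
\end{equation}
satisfy $|d|:=\max|d_{ij}|\le\sqrt h$. Each edge has two dislocations, $d_{ij}$ and $d_{ji}$.

Let $\Sph_i\subset\{z\geq0\}$ be the unit hemisphere centered at $(x_i,0)$, with outer normal $\nu$. Let $\chi_{ij}$ be a fixed smooth function of the distance in $\Sph_i$ from the point $x_i+u_{ij}$, equal to $1$ up to distance $1/10$ and to $0$ beyond distance $1/5$. Let $\chi_0(z)\geq0$ be smooth, zero for $z\le1/2$ and positive for $z>1/2$. For horizontal vectors $a,b$ we define on $\Sph_i$
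$$
\Upsilon_{ij}[a]:=(\Delta+2)\bigl(\chi_{ij}\,a\cdot\nu\bigr),\qquad Z_i[b]:=\chi_0\;b\cdot\nu .
$$
Since $(\Delta+2)(a\cdot\nu)=0$, the function $\Upsilon_{ij}[a]$ is supported at distances between $1/10$ and $1/5$.

For each edge, take the upper half of the Delaunay neck with $\HH_{g_0}=2$, center $p_{ij}$, axis parallel to $u_{ij}$, and waist radius $\eps_{ij}$. By Lemma \ref{lem:del}(i) and \eqref{eq:disl}, away from the axis its side facing $x_i$ is $O(\eps_{ij})$-close to the unit sphere centered at $x_i+d_{ij}$. Hence, over the half annulus of $\Sph_i$ at distance between $1/20$ and $1/4$ from $x_i+u_{ij}$, it is the normal graph of a function
\begin{equation}\label{eq:graph}
\varphi_{ij}=d_{ij}\cdot\nu+O(\eps_{ij}+|d_{ij}|^2)=d_{ij}\cdot\nu+O(h)\qquad\text{in }C^6 .
\end{equation}
We join the necks to the hemispheres by the graphs of $\chi_{ij}\varphi_{ij}$ over these half annuli. This gives a compact immersed surface $S$, whose outer normal we still call $\nu$. We regard $\Upsilon_{ij}[a]$ and $Z_i[b]$ as functions on $S$. For families $a=(a_{ij})$ and $b=(b_i)$, indexed by ordered adjacent pairs and by vertices, we write $\Upsilon[a]:=\sum\Upsilon_{ij}[a_{ij}]$ and $Z[b]:=\sum Z_i[b_i]$.

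The surface $S$ is the upper half of a smooth closed surface which is symmetric under $z\mapsto-z$. All functions on $S$ are extended evenly. In particular $C^{2,\alpha}(S)$, where $\alpha=1/2$, incorporates the Neumann condition.

Let $\varrho$ be the distance from the axis on the part of each neck where this distance is at most $1/20$, and let $\varrho=1/20$ on the rest of $S$. For $p\in S$, let $S(p)$ be the intrinsic ball of center $p$ and radius $\varrho(p)/2$, dilated by the factor $1/\varrho(p)$. These pieces have uniformly bounded geometry by Lemma \ref{lem:del}(iii). We use the norms
$$
\|w\|_*:=\sup_{p\in S}\varrho(p)^{-7/4}\|w\|_{C^{2,\alpha}(S(p))},\qquad
\|v\|_{**}:=\sup_{p\in S}\varrho(p)^{1/4}\|v\|_{C^{0,\alpha}(S(p))}.
$$

If $\|w\|_*$ is small, $S_w:=\{p+w(p)\nu(p);\ p\in S\}$ is an immersed surface. Since the vertical component of $\nu$ satisfies $|\nu_z|\le Cz/\varrho$, the surface $S_w$ lies in $\{z\geq0\}$ and meets $\{z=0\}$ only along its boundary. By symmetry it does so orthogonally for $g_0$. The same is true for $g$, because $g=g_0$ at $z=0$.

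Let $L:=\Delta_S+|A_S|^2$ be the Jacobi operator of $S$ in the flat metric, and set
$$
\NN(w):=\HH_g(S_w)-2+Lw+\Upsilon[d].
$$

\begin{lemma}\label{lem:N}
We have $\|\NN(0)\|_{**}\le Ch$. Moreover, if $\|w\|_*,\|w'\|_*\le c$, then
$$
\|\NN(w)-\NN(w')\|_{**}\le C\bigl(h+\|w\|_*+\|w'\|_*\bigr)\|w-w'\|_* .
$$
\end{lemma}

\begin{proof}
The function $\HH_{g_0}(S)-2$ vanishes outside the half annuli. On them it equals $-\Upsilon[d]+O(h)$, by \eqref{eq:graph} and $|d|^2\le h$.

Near a point $p\in S$ we have $z\le C\varrho(p)$. So, by \eqref{eq:metric}, after dilation by $1/\varrho(p)$ the metrics $g$ and $g_0$ differ by $O(h\varrho(p))$ in $C^4$ near $S(p)$. Scaling back, $\HH_g(S)-\HH_{g_0}(S)=O(h)$ in $C^{0,\alpha}(S(p))$, which gives the first estimate.

In the dilated picture, $S_w$ is the graph of $\widetilde w=w/\varrho(p)$, and $\|\widetilde w\|_{C^{2,\alpha}}\le\varrho(p)^{3/4}\|w\|_*$. The mean curvature of the graph is a smooth function of the $2$-jet of $\widetilde w$. Its linearization at $\widetilde w$ differs from the dilated operator $-L$ by $O(h+\|\widetilde w\|_{C^{2,\alpha}})$, as an operator from $C^{2,\alpha}$ to $C^{0,\alpha}$. Scaling back gives the second estimate.
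\end{proof}

\section{The linearized operator and the projected problem}

We parametrize the waist of each half neck by the angle $\vartheta\in[0,\pi]$ around its axis. Let $\mathcal X$ be the space of functions $w\in C^{2,\alpha}(S)$ such that
\begin{equation}\label{eq:orth1}
\int_0^\pi w\cos(l\vartheta)\,d\vartheta=\int_0^\pi \partial_{u_{ij}}w\,\cos(l\vartheta)\,d\vartheta=0\qquad\text{on every waist, for }l=0,1,
\end{equation}
and
\begin{equation}\label{eq:orth2}
\int_S w\,Z_i[b]=0\qquad\text{for every vertex $i$ and every horizontal vector $b$}.
\end{equation}
For $w\in\mathcal X$ and families of horizontal vectors $a=(a_{ij})$, $b=(b_i)$, we set
$$
\mathcal L(w,a,b):=-Lw+\Upsilon[a]+Z[b],\qquad \|(w,a,b)\|:=\|w\|_*+\max|a_{ij}|+\max|b_i| .
$$

\begin{proposition}\label{prop:lin}
For small $h$, the operator $\mathcal L$ is an isomorphism onto $C^{0,\alpha}(S)$, and
$$
\|(w,a,b)\|\le C\|\mathcal L(w,a,b)\|_{**}.
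$$
\end{proposition}

\begin{proof}
The operator $L:C^{2,\alpha}(S)\to C^{0,\alpha}(S)$ is Fredholm of index zero. We have imposed four conditions for each edge and two for each vertex, and we have added the same number of scalar unknowns. So $\mathcal L$ has nonnegative index, and it suffices to prove the estimate.

Suppose it fails. Then there is a sequence of graphs and gluing data with $h\to0$, and of triples with $\|(w,a,b)\|=1$ and $\|\mathcal L(w,a,b)\|_{**}\to0$. By the Schauder estimates on the pieces $S(p)$,
$$
\sup\varrho^{-7/4}|w|+\max|a_{ij}|+\max|b_i|\geq c .
$$
We work on the doubled surfaces. Along a subsequence, one of the following three cases occurs.

\medskip\noindent\textbf{Case (i)}: there are points $p$ on a neck with $|w(p)|\geq c\varrho(p)^{7/4}$ and $\varrho(p)/\eps_{ij}$ bounded.

We dilate by $1/\eps_{ij}$. The functions $\eps_{ij}^{-7/4}w$ converge to a nonzero Jacobi field on the catenoid, which is even in $\vartheta$ and is bounded by $C(\cosh s)^{7/4}$ in the conformal coordinates $(s,\vartheta)$. Its coefficient $w_l$ along $\cos(l\vartheta)$ solves
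$$
w_l''=\bigl(l^2-2\cosh^{-2}s\bigr)w_l .
$$
For $l=0,1$ the Cauchy data at $s=0$ vanish by \eqref{eq:orth1}. For $l\geq2$, a solution which grows more slowly than $e^{l|s|}$ decays at both ends, and so it vanishes by the maximum principle. This is a contradiction.

\medskip\noindent\textbf{Case (ii)}: there are such points with $\varrho(p)\to0$ and $\varrho(p)/\eps_{ij}\to\infty$.

We dilate by $1/\varrho(p)$ the side of the neck containing $p$. The functions $\varrho(p)^{-7/4}w$ converge to a nonzero harmonic function on $\R^2\setminus\{0\}$ bounded by $C|x|^{7/4}$. Its Fourier expansion shows that this is impossible, since $7/4$ is not an integer.

\medskip\noindent\textbf{Case (iii)}: for some vertices $i$, the functions $w$ near $\Sph_i$ and the vectors $a_{ij}$, $b_i$ have a nonzero limit $(w,(a_j),b)$.

The limit $w$ is defined on the unit sphere minus finitely many points $u_j$ of the equator, and $|w|\le C\dist(\cdot,u_j)^{7/4}$. The function $v:=w-\sum_j\chi_j\,a_j\cdot\nu$ is bounded and solves $(\Delta+2)v=\chi_0\,b\cdot\nu$, so its singularities are removable. Testing the equation with $b\cdot\nu$ gives $b=0$. Since $v$ is even, it follows that $v=\mathbf c\cdot\nu$ for a horizontal vector $\mathbf c$. On the support of $\chi_0$ we have $w=v$, so \eqref{eq:orth2} gives $\mathbf c=0$. Then $w=a_j\cdot\nu$ near $u_j$. As $w$ vanishes at $u_j$ together with its gradient, $a_j=0$. So the limit is zero, a contradiction.
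\end{proof}

\begin{proposition}\label{prop:nonlin}
For small $h$ there are $w\in\mathcal X$, $a$ and $b$, depending continuously on the gluing data, such that
\begin{equation}\label{eq:proj}
\HH_g(S_w)-2+\Upsilon[a]+Z[b]=0,\qquad \|(w,a-d,b)\|\le Ch .
\end{equation}
\end{proposition}

\begin{proof}
The equation reads $\mathcal L(w,a-d,b)=-\NN(w)$. By Lemma \ref{lem:N} and Proposition \ref{prop:lin}, the map $-\mathcal L^{-1}\NN$ is a contraction of a ball of small fixed radius, and its fixed point has norm at most $Ch$. The linearized problem at this solution is invertible. For fixed $h$ and a fixed graph, the doubled surface depends smoothly on the gluing data. So the implicit function theorem and the uniqueness of the fixed point give the continuity.
\end{proof}

\section{Balancing formula and proof of Proposition \ref{prop:red}}

Let $w$ be given by Proposition \ref{prop:nonlin}. Along a waist, $\nu$ is orthogonal to the axis. So the corresponding arc $c_{ij}$ of $S_w$ lies in the vertical plane $\Pi_{ij}$ through $p_{ij}$ orthogonal to $u_{ij}$. There, together with a segment of $\{z=0\}$, it bounds a region $\Delta_{ij}$ close to a half disc. The arcs $c_{ij}$ cut $S_w$ into discs $\Gamma^i$, one for each vertex.

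\begin{lemma}\label{lem:emb}
Each $\Gamma^i$ is embedded, has area $2\pi+o(1)$, and lies within distance $1+o(1)$ of $x_i$. If $i\sim j$, then $\Gamma^i\cap\Gamma^j=c_{ij}$.
\end{lemma}

\begin{proof}
The corresponding piece of $S$ contains only one side of each neck, and has an embedded normal neighborhood of width $c\varrho$. Since $|w|/\varrho+|\nabla w|\le Ch$, the first assertions follow.

It remains to check that $\Gamma^i\setminus c_{ij}$ lies strictly on the side of $\Pi_{ij}$ containing $x_i$. This is clear away from the neck. Write $\eps=\eps_{ij}$. For $\varrho\le2\eps$ it follows from the $C^1$ closeness of $\eps^{-1}S_w$ to a catenoid. For $\varrho\geq2\eps$, the distance of $S$ from $\Pi_{ij}$ is at least $c(\varrho^2+\eps)$ by Lemma \ref{lem:del}(ii), while
$$
|w|\le Ch\varrho^{7/4}\le Ch\,\eps^{-1/8}(\varrho^2+\eps)\le C\sqrt h\,(\varrho^2+\eps),
$$
because $\eps\geq h^4/32$.
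\end{proof}

Let $\Omega^i$ be the region bounded by $\Gamma^i$, by the $\Delta_{ij}$ and by $\{z=0\}$. Let $\nu_g$ be its outer unit normal and $\mathbf m_g$ the outer unit conormal of $\Gamma^i$, both for the metric $g$. We define horizontal vectors $\FF_{ij}=-\FF_{ji}$ and $\WW_i$ by requiring that, for every horizontal vector field $Y$ which is constant in flat coordinates,
$$
\FF_{ij}\cdot Y=\int_{c_{ij}}g(Y,\mathbf m_g)-2\int_{\Delta_{ij}}g(Y,\nu_g),\qquad
\WW_i\cdot Y=\int_{\Gamma^i}\divg_{\Gamma^i}Y-2\int_{\Omega^i}\divg Y .
$$
Here measures and divergences refer to $g$. The field $Y$ is tangent to $\{z=0\}$, and $\Gamma^i$ is orthogonal to $\{z=0\}$. So the divergence theorem on $\Gamma^i$ and on $\Omega^i$ gives the balancing formula
\begin{equation}\label{eq:bal}
\sum_{j\sim i}\FF_{ij}\cdot Y+\int_{\Gamma^i}(\HH_g-2)\,g(Y,\nu_g)=\WW_i\cdot Y .
\end{equation}

\begin{lemma}\label{lem:flux}
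We have
$$
\FF_{ij}=\pi\eps_{ij}\bigl(u_{ij}+O(h)\bigr),\qquad \WW_i=\frac\pi4\nabla V(x_i)+O\bigl(h^2(h+|d|)\bigr).
$$
\end{lemma}

\begin{proof}
On the waist, $|w|/\eps_{ij}+|\nabla w|+|g-g_0|\le Ch$. Hence $c_{ij}$ has length $\pi\eps_{ij}(1+O(h))$ and conormal $u_{ij}+O(h)$. The area of $\Delta_{ij}$ is $O(\eps_{ij}^2)=O(h\eps_{ij})$. This proves the first formula.

Let $|Y|=1$ and $T:=\partial_YB(x_i)$, so that $|T|\le Ch^2$ and $\tr T=\nabla V(x_i)\cdot Y$. The two divergences of $Y$ are half the traces of $\partial_Yg$ on the tangent plane and on the whole space. By \eqref{eq:metric}, $\partial_Yg=2zT+O(h^3)$ on $\Omega^i$. Moreover $2\int_{\Omega^i}z=\int_{\Gamma^i}z^2\nu_z$ in the flat metric, since the $\Delta_{ij}$ are vertical. Therefore, with the flat normal and area element of $\Gamma^i$,
$$
\WW_i\cdot Y=\int_{\Gamma^i}\bigl(z\tr T-z\,T(\nu,\nu)-z^2\nu_z\tr T\bigr)+O(h^3).
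$$

We claim that replacing $\Gamma^i$ by $\Sph_i$ changes this integral by $O(|T|(h+|d|))$. Removing $w$ costs $O(|T|h)$, and away from the axes we use \eqref{eq:graph}. Near an axis we parametrize both the neck and the sphere by $(\varrho,\vartheta)$, so that $z=\varrho\sin\vartheta$ on both. For $\varrho\geq2\eps_{ij}$, by \eqref{eq:firstint}, the normals differ by $O(\eps_{ij}/\varrho)$ and the ratio of the area elements is $1+O(\eps_{ij}/\varrho)$. The parts where $\varrho\le2\eps_{ij}$ have area $O(\eps_{ij}^2)$. This proves the claim.

On $\Sph_i$ the integral equals $(\pi-\frac\pi4-\frac\pi2)\tr T=\frac\pi4\tr T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
In this proof the constants in $O(\cdot)$ do not depend on $C_1,C_2,C_3$, provided that $h$ is small in terms of them.

\medskip\noindent\textbf{Step 1}: Definition of $\TT$.

Given $(y,G)$ admissible and $\qq\in\KK$, we set
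$$
x_i:=Ry_i,\qquad p_{ij}:=\frac{x_i+x_j}2+hs_{ij},\qquad
\eps_{ij}u_{ij}:=\frac h{16}\bigl(G_{ij}+h|G_{ij}|\,\omega_{ij}\bigr).
$$
Since $|G_{ij}|\log|G_{ij}|$ is bounded,
$$
\eps_{ij}\log\frac1{\eps_{ij}}=\tau|G_{ij}|+O(h),\qquad u_{ij}=\frac{G_{ij}}{|G_{ij}|}+h\omega_{ij}^\perp+O(h),
$$
where $\omega_{ij}^\perp$ is the component of $\omega_{ij}$ orthogonal to $G_{ij}$. By (A3), $p_{ij}-x_i=\Phi(G_{ij})+h(\zeta_{ij}^0+s_{ij})$. Hence
\begin{equation}\label{eq:d}
d_{ij}=h\bigl(\zeta^0_{ij}+s_{ij}-\omega^\perp_{ij}\bigr)+O(h).
\end{equation}
So these are gluing data, and Proposition \ref{prop:nonlin} applies. We define $\TT(y,G,\qq)=(\omega',\zeta',s',\xi')$ by
\begin{gather*}
\eps_{ij}u_{ij}-\frac1\pi\FF_{ij}=\frac{h^2}{16}|G_{ij}|\,\omega'_{ij},\qquad
\frac{16}{\pi h}\WW_i=h\nabla V(y_i)+h^2\xi_i',\\
\zeta'_{ij}=\zeta^0_{ij}-\frac{a_{ij}-a_{ji}}{2h},\qquad s'_{ij}=s_{ij}-\frac{a_{ij}+a_{ji}}{2h}.
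\end{gather*}
This map is continuous. By Lemma \ref{lem:flux}, $\omega'=O(1)$, and this fixes $C_1$. By \eqref{eq:proj} and \eqref{eq:d}, $\zeta'=\omega^\perp+O(1)$ and $s'=O(1)$, and this fixes $C_2$. Finally $\nabla V(x_i)=\frac{h^2}4\nabla V(y_i)$, so Lemma \ref{lem:flux} gives $\xi'=O(1+C_1+C_2)$, and this fixes $C_3$. Thus $\TT$ takes values in $\KK$.

\medskip\noindent\textbf{Step 2}: Vanishing of the multipliers.

Assume that $\qq=\TT(y,G,\qq)$ and that \eqref{eq:L}--\eqref{eq:B} hold. Then $\zeta'=\zeta=\zeta^0$ and $s'=s$, so $a=0$. From $\omega'=\omega$ we get $\FF_{ij}=\frac{\pi h}{16}G_{ij}$. Since $\xi'=\xi$, equation \eqref{eq:B} says that $\sum_j\FF_{ij}=\WW_i$. By \eqref{eq:proj} and \eqref{eq:bal}, for every $Y$,
\begin{equation}\label{eq:bzero}
0=\int_{\Gamma^i}Z_i[b_i]\,g(Y,\nu_g)=c_0\,b_i\cdot Y+O(h)|b_i||Y|,
\end{equation}
where $c_0>0$ depends only on $\chi_0$. Hence $b=0$ and $\HH_g(S_w)=2$.

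Now suppose that $f$ is constant and that at one vertex $i$ we only know the radial component of \eqref{eq:B}. Then $b_j=0$ for $j\neq i$, and \eqref{eq:bzero} holds for $Y=\er(x_i)$. The field $\partial_\theta$ is a Killing field of $g$ tangent to $\{z=0\}$. So the argument giving \eqref{eq:bal}, summed over the vertices, yields $\int_{S_w}(\HH_g-2)g(\partial_\theta,\nu_g)=0$. On $\Gamma^i$ we have $\partial_\theta/r(x_i)=\et(x_i)+O(h)$. Thus both components of $b_i$ are $O(h)|b_i|$, and $b_i=0$.

\medskip\noindent\textbf{Step 3}: Conclusion.

By elliptic regularity $S_w$ is smooth up to the boundary. If the configuration is separated, nonadjacent centers $x_i$ are at distance at least $12/5$, so $S_w$ is embedded by Lemma \ref{lem:emb}. The surface $\Gamma:=\Psi(S_w)$ has all the required properties.
\end{proof}

\section{Preliminary results for chains}

From now on $C_1,C_2,C_3$ are fixed, and $h:=\ell/k$ with $k$ a large integer. We work on the universal cover of $W$, developed onto the plane. A \emph{chain} is a solution of the recursion
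\begin{equation}\label{eq:chain}
G_i=G_{i-1}+h\nabla V(y_i)+h^2\xi_i,\qquad y_{i+1}=y_i+h\Phi(G_i)+h^2\zeta_i,\qquad 1\le i\le m,
\end{equation}
where $m\le k$, $|\xi_i|\le C_3$, $|\zeta_i|\le C_2$ and $|G_0|\le2\max|f|$. Writing $y_i=(r_i,\theta_i)$, we also require that $r_1\le2$ and that $r_i\geq1/2$ for all $i$. We set
$$
E:=V(y_1)-K(G_0),\qquad P_i:=G_i\cdot y_{i+1}.
$$
The next lemma contains a conservation law and the identity related to dilations.

\begin{lemma}\label{lem:energy}
Along a chain,
\begin{gather}
K(G_i)-V(y_{i+1})\le K(G_{i-1})-V(y_i)+Ch^2,\label{eq:mono}\\
K(G_i)=V(y_i)-E+O(h),\label{eq:energy}\\
P_i-P_{i-1}=h\Bigl(\frac\tau2|G_i|^2-E\Bigr)+O(h^2).\label{eq:virial}
\end{gather}
If $G_0=0$, then also
\begin{equation}\label{eq:lower}
K(G_i)\geq V(y_i)-E-Ch^2i .
\end{equation}
\end{lemma}

\begin{proof}
Since $|G_i-G_{i-1}|\le Ch$, the $G_i$ are bounded and $|y_{i+1}-y_i|\le2h$. The function $K$ is convex, and $\Phi=\nabla K$ outside the disc of radius $h^3$. Hence
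$$
\Phi(G_{i-1})\cdot(G_i-G_{i-1})-Ch^3\le K(G_i)-K(G_{i-1})\le\Phi(G_i)\cdot(G_i-G_{i-1})+Ch^3 .
$$
By \eqref{eq:chain}, the right-hand side is $V(y_{i+1})-V(y_i)+O(h^2)$, which is \eqref{eq:mono}. For $i\geq2$, the left-hand side is $V(y_i)-V(y_{i-1})+O(h^2)$. Summing, we get
$$
V(y_i)-V(y_1)+K(G_1)-Ch^2i\le K(G_i)\le V(y_{i+1})-E+Ch^2i,
$$
which gives \eqref{eq:energy} and \eqref{eq:lower}. Finally, since $y\cdot\nabla V=-V$,
$$
P_i-P_{i-1}=G_i\cdot(y_{i+1}-y_i)+(G_i-G_{i-1})\cdot y_i=h\bigl(|G_i|+\tau|G_i|^2-V(y_i)\bigr)+O(h^2),
$$
and \eqref{eq:virial} follows from \eqref{eq:energy}.
\end{proof}

In the rest of this section and in the next one, $I$ is an arc. We may assume that it corresponds to $0<\theta<\ell$. So $f>0$ on $(0,\ell)$, $f(0)=f(\ell)=0$ and $\ell\le\ell_0$. We set
$$
E_*:=\frac\tau{2\ell}\int_0^\ell f^2\,d\theta .
$$
This is the value of $E$ predicted by \eqref{eq:virial} for a chain near $r=1$ with two free ends. Note that $E_*$ is comparable to $\tau$, so it is much larger than $h$.

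We fix a small number $\delta>0$ and put $\beta:=\delta^2$. The constants $c$, $C$ and $O(\cdot)$ do not depend on $\delta$. The parameter $h$ is small in terms of $\delta$, and $o(1)$ refers to $h\to0$ with $\delta$ fixed.

A \emph{half chain} is a chain such that
$$
G_0=0,\quad m\le\frac{k+1}2,\quad r_1\le\frac54,\quad \min_ir_i\geq\frac34,\quad 0<\theta_1<\frac\beta2,\quad \frac{E_*}2\le E\le2E_* .
$$
We put $e_i:=G_i/|G_i|$ and denote by $e_i^r,e_i^\theta$ its polar components at $y_i$. It is convenient to use the corrected angles
$$
\sigma_1:=\theta_1,\qquad\sigma_{i+1}:=\sigma_i+\frac h{r_i}\,\Phi(G_i)\cdot\et(y_i).
$$
They satisfy $\sigma_i=\theta_i+O(h)$. Let $n$ be the first index with $\sigma_n>\beta$, and $n:=\infty$ if there is none. The indices $i<n$ form the \emph{tail} of the half chain.

\begin{lemma}\label{lem:half}
A half chain has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=3em]
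\item $c\tau\le\theta_i\le3\ell/4$ and $|P_i|\le C\tau hi$.
\item If $n<\infty$, then $e_i^\theta=1-o(1)$ for $i\geq n-1$. Consequently, for $i\geq n$ the angles $\theta_i$ increase, and
$$
r_i=r_n+o(1),\qquad\theta_i=\beta+\frac{h(i-n)}{r_n}+o(1).
$$
\item If $\theta_i\le3\beta$, then $|G_i|\le C\beta$, $P_i\le-c\tau hi$, $e_i^r<0$ and $r_{i+1}<r_i$.
\item $|G_i|\geq c\tau hi$ for $i\geq1$, and $|e_i-e_{i-1}|=o(1)$ for $i\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:energy}, $f(\theta_i)\geq c\tau$. Since $f(0)=0$ and the steps are $O(h)$, we get $\theta_i\geq c\tau$. Moreover $\theta_i\le\theta_1+\frac43hm+o(1)\le3\ell/4$. The bound on $P_i$ follows from \eqref{eq:virial} and $P_0=0$.

(ii) Where $\theta_i\geq\beta/2$, by \eqref{eq:energy}, $|G_i|$ is bounded below by a positive number independent of $h$. There $e_i^r=o(1)$ by (i), and $|e_{i+1}-e_i|=o(1)$. Since $\sigma_n>\sigma_{n-1}$, we have $e_{n-1}^\theta>0$, and the assertion follows by induction.

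(iii) By (ii), $\theta_j\le3\beta$ for all $j\le i$. So $f(\theta_j)\le C\beta$, and $|G_j|\le C\beta$ by \eqref{eq:energy}. Then \eqref{eq:virial} gives $P_i\le-Ehi/2$, and hence $G_i\cdot y_i\le P_i+Ch^2\le-c\tau hi$. In particular $|G_i|\geq c\tau hi>h^3$. Since $|G_i|\le Chi$, we obtain $e_i^r\le-c\tau$ and $r_{i+1}-r_i\le-c\tau h+Ch^2<0$.

(iv) The lower bound was obtained in the proofs of (ii) and (iii). Let $X:=\nabla V(y_i)$ and $\mu:=\sqrt{\tau/h}\to\infty$. For $j\le i$ we have $\nabla V(y_j)=X+O(hi)$, so $G_j=jh(X+O(hi))$. If $|X|\geq\mu hi$, both $e_{i-1}$ and $e_i$ are within $C/\mu$ of $X/|X|$. Otherwise $|G_i-G_{i-1}|\le C\mu h^2i$, and
$$
|e_i-e_{i-1}|\le\frac{2|G_i-G_{i-1}|}{|G_i|}\le\frac{C\mu h}\tau=\frac C\mu .\qedhere
$$
\end{proof}

If $f$ oscillates near $0$, the angle need not be monotone along the tail. The next lemma shows that the tail can nevertheless gain length only by moving radially.

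\begin{lemma}\label{lem:tail}
For a half chain with $n<\infty$,
$$
hn=r_1-r_n+O(\beta),\qquad\text{and}\qquad f(\theta_i)\geq f(\theta_1)-C\beta\tau\quad\text{for }i\le n .
$$
\end{lemma}

\begin{proof}
\textbf{Step 1}: An almost monotone quantity.

Set $U_i:=r_{i+1}K(G_i)+P_i\geq0$ and
$$
Q_i:=U_i-f(\theta_{i+1})=r_{i+1}\bigl(K(G_i)-V(y_{i+1})\bigr)+P_i .
$$
We have $r_{i+1}-r_i=he_i^r+O(\tau h)$. By \eqref{eq:mono}--\eqref{eq:virial} and Lemma \ref{lem:half}(iii), for $1\le i<n$,
\begin{equation}\label{eq:diss}
Q_i-Q_{i-1}\le-Eh(1+e_i^r)+\frac\tau2h|G_i|^2+Ch^2\le-Eh(1+e_i^r)+C\beta\tau h .
\end{equation}
Since $Q_0=-f(\theta_1)$ and $Q_i\geq-f(\theta_{i+1})$, the second assertion follows. For the first one it suffices to prove that
\begin{equation}\label{eq:sum}
\sum_{i<n}h(1+e_i^r)\le C\beta .
\end{equation}

Call an index $j$ a \emph{record} if $\sigma_j>\sigma_i$ for all $i<j$. Both $1$ and $n$ are records. We split the sum into the blocks $j\le i<j'$, where $j<j'$ are consecutive records.

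\medskip\noindent\textbf{Step 2}: Blocks of length one.

Here $e_j^\theta>0$. Since $e_j^r<0$, we have $h(1+e_j^r)\le he_j^\theta\le2(\sigma_{j'}-\sigma_j)$. So these blocks contribute at most $2(\sigma_n-\sigma_1)\le C\beta$ in total.

\medskip\noindent\textbf{Step 3}: Blocks of length $J=j'-j\geq2$.

Let $M_0:=0$ and $M_i:=y_i\wedge G_i$, which has the sign of $\sigma_{i+1}-\sigma_i$. By \eqref{eq:chain},
\begin{equation}\label{eq:M}
M_i-M_{i-1}=\frac h{r_i}f'(\theta_i)+O(h^2).
\end{equation}
By the definition of records, $M_{j-1}\geq0\geq M_j$ and $M_{j'-1}>0$. Hence $f'(\theta_j)\le Ch$, and $f'(\theta_i)\geq-Ch$ for some $i$ with $j<i<j'$. Since $|\theta_i-\theta_j|\le ChJ$, we conclude that
\begin{equation}\label{eq:fprime}
|f'(\theta_j)|\le ChJ .
\end{equation}
Moreover $\sigma_{j'-1}\le\sigma_j<\sigma_{j'}$, so $|\theta_{j'}-\theta_j|\le Ch$. Then \eqref{eq:fprime} gives $|f(\theta_{j'})-f(\theta_j)|\le Ch^2J$.

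By \eqref{eq:M} and \eqref{eq:fprime}, $0\le M_{j-1}\le M_{j-1}-M_j\le Ch^2J$. So $|y_j\wedge G_{j-1}|\le Ch^2J$. Since $-C\tau\le P_{j-1}\le0$, we have $|G_{j-1}|\le C\tau$ and
$$
U_{j-1}=r_j|G_{j-1}|-|P_{j-1}|+O(\tau^3)\le|y_j\wedge G_{j-1}|+C\tau^3\le Ch^2J .
$$
As $U_{j'-1}\geq0$, it follows that $Q_{j'-1}-Q_{j-1}\geq-Ch^2J$. Summing \eqref{eq:diss} over the block, we get
$$
E\sum_{j\le i<j'}h(1+e_i^r)\le C\beta\tau hJ .
$$
Since $E\geq c\tau$ and the lengths $J$ add up to at most $k=\ell/h$, these blocks also contribute at most $C\beta$. This proves \eqref{eq:sum}.
\end{proof}

\begin{lemma}\label{lem:good}
There is a constant $\Lambda$ such that, if a half chain satisfies
\begin{equation}\label{eq:good}
f(\theta)\geq f(\theta_1)+\Lambda\tau(\theta-\theta_1)\qquad\text{for all }\theta\in[\theta_1,3\ell/4],
\end{equation}
then $h\min\{n,m\}\le C\beta$, and $r_i\geq r_1-C\beta$ for all $i$.
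\end{lemma}

\begin{proof}
By Lemma \ref{lem:half}(ii), it suffices to show that $e_i^\theta\geq1/2$ along the tail. In this proof $c$ and $C$ do not depend on $\Lambda$. We have $f'(\theta_1)\geq\Lambda\tau$ and $f(\theta_1)\le C\tau$, so the claim holds for $i=1$ if $\Lambda$ is large.

Let $2\le i<n$ and assume the claim for the previous indices. Then $\theta_i-\theta_1\geq chi$. Since $r_i\le r_1$, \eqref{eq:lower} and \eqref{eq:good} give
$$
K(G_i)\geq\frac{f(\theta_i)-f(\theta_1)}{r_1}-Ch^2i\geq c\Lambda\tau hi .
$$
As $|P_i|\le C\tau hi$, we get $|e_i^r|\le C/\Lambda$. So $|e_i^\theta|\geq1/2$ if $\Lambda$ is large, and $e_i^\theta$ is positive by Lemma \ref{lem:half}(iv).
\end{proof}

\section{Solution of the discrete problem on an arc}

\begin{proposition}\label{prop:arc}
Let $I$ be an arc, and consider the path with vertices $1,\dots,k$. If $\delta$ is small and $k\geq k(\delta)$, there is an admissible separated configuration which solves \eqref{eq:L}--\eqref{eq:B} with $\qq=\TT(y,G,\qq)$. The set of its points is within Hausdorff distance $C\sqrt\delta$ of $\{1\}\times[0,\ell]$.
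\end{proposition}

We shoot from both ends and match in the middle. First we choose the range of the initial angle. Let $\theta_*$ be the largest point of $(0,3\ell/4)$ at which $f=(1+\delta)E_*$. Let $\theta_+$ be a minimum point of $f(\theta)-\Lambda\tau\theta$ on $[\theta_*,3\ell/4]$. Then \eqref{eq:good} holds for $\theta_1=\theta_+$, and
$$
(1+\delta)E_*\le f(\theta_+)\le(1+\delta)E_*+\Lambda\tau\theta_+ .
$$
In particular $f(\theta_+)\to0$. So $\theta_+\to0$, and therefore $f(\theta_+)=(1+\delta+o(1))E_*$. Let $\theta_-$ be the largest point of $(0,\theta_+)$ at which $f=(1-\delta)E_*$. Then $f\geq(1-\delta)E_*$ on $[\theta_-,\theta_+]$.

Let $m:=\lfloor k/2\rfloor$. Given $\qq\in\KK$, $|r_1-1|\le\sqrt\delta$ and $\theta_1\in[\theta_-,\theta_+]$, we run \eqref{eq:chain} with $G_0=0$ and $\zeta_i=\zeta_{i,i+1}$. To keep the points away from the vertex, we multiply the increment of $y_i$ by a continuous cut-off function of $r_i$, equal to $0$ for $r_i\le1/2$ and to $1$ for $r_i\geq3/4$. The result depends continuously on $(r_1,\theta_1,\qq)$.

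Let $(\rho,\phi)$ be the polar coordinates of $y_{m+1}$. Let $\eta\in[0,1]$ be a continuous function of $\min_ir_i$ and $\phi$ such that
$$
\eta=0\ \text{ if }\ \min_i r_i\le\tfrac34\ \text{ or }\ \phi\le\tfrac\ell4,\qquad
\eta=1\ \text{ if }\ \min_i r_i\geq\tfrac45\ \text{ and }\ \phi\geq\tfrac\ell3 .
$$
We define the continuous function
$$
\lambda:=\eta\,\rho E=\eta\,\frac\rho{r_1}f(\theta_1).
$$

\begin{lemma}\label{lem:shoot}
\begin{enumerate}[label=(\roman*),leftmargin=3em]
\item If $\eta>0$, the recursion gives a half chain with $n<\infty$.
\item If $\theta_1=\theta_-$, then $\lambda\le(1-\delta/2)E_*$. If $\theta_1=\theta_+$, then $\lambda\geq(1+\delta/2)E_*$.
\item If $\lambda\geq(1-\delta/2)E_*$, then $\eta=1$, all the $r_i$ equal $r_1+O(\delta)$, and
$$
\phi=\frac\ell{2r_1}+O(\delta),\qquad \rho P_m=\frac\tau2\int_0^\phi f^2\,d\theta-\frac\ell2\lambda+O(\beta\tau).
$$
\end{enumerate}
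\end{lemma}

\begin{proof}
(i) If $\eta>0$, the cut-off is inactive and some $\theta_i$ is within $O(h)$ of $\theta_+$. By \eqref{eq:energy}, $E\le\frac43f(\theta_+)+Ch\le2E_*$. Also $E=f(\theta_1)/r_1\geq E_*/2$, and $n<\infty$ because $\phi>\ell/4$.

(ii) If $\eta>0$, then $\rho\le r_1+o(1)$ by Lemma \ref{lem:half}. This gives the first assertion. Let $\theta_1=\theta_+$. The longest initial portion on which $r_i\geq3/4$ is a half chain, and by Lemma \ref{lem:good} it satisfies $r_i\geq r_1-C\beta$. So it is the whole sequence, and $hn\le C\beta$. By Lemma \ref{lem:half}(ii), $\eta=1$. Hence $\lambda\geq(1-C\delta^2)(1+\delta)E_*\geq(1+\delta/2)E_*$.

(iii) Here $\eta>0$. We apply Lemma \ref{lem:tail} at an index with $\theta_i=\theta_++O(h)$ and obtain $f(\theta_1)\le(1+2\delta)E_*$. Hence $\rho/r_1\geq\lambda/f(\theta_1)\geq1-3\delta$. By Lemma \ref{lem:half}, all the $r_i$ lie between $\rho-o(1)$ and $r_1+o(1)$. By Lemma \ref{lem:tail}, $hn=O(\delta)$. Now Lemma \ref{lem:half}(ii) gives the formula for $\phi$, and $\eta=1$.

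Finally, $|G_i|\le C\beta$ on the tail, and $|G_i|=f(\theta_i)/\rho+o(1)$ for $i\geq n$. Therefore $\sum_ih|G_i|^2=\rho^{-1}\int_0^\phi f^2+O(\beta)$. Summing \eqref{eq:virial} gives the last formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:arc}]
\textbf{Step 1}: The matching conditions.

We repeat the construction from the other end of $I$, with $\ell-\theta$ in place of $\theta$ and with $m':=k-m$ steps, and we mark the corresponding objects by a prime. We use the errors $\xi_i'=\xi_{k+1-i}$ and $\zeta_i'=\zeta_{k+1-i,k-i}$, except that $\zeta'_{m'}=0$. The initial vertices of the edges are chosen according to the direction of shooting, and $m$ is the initial vertex of the middle edge. This time $(\rho',\phi')$ denotes the point $y'_{m'}$. Using it instead of $y'_{m'+1}$ only causes errors $O(h)$, which do not affect Lemma \ref{lem:shoot}.

We consider the configuration with points $y_1,\dots,y_m,y'_{m'},\dots,y'_1$, with $G_{i,i+1}=G_i$ for $i\le m$, and with $G_{k+1-i,k-i}=G_i'$ for $i<m'$. If the cut-offs are inactive, it solves \eqref{eq:L}--\eqref{eq:B} as soon as
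\begin{equation}\label{eq:match}
(\rho,\phi)=(\rho',\phi'),\qquad G_m+G'_{m'}=0 .
\end{equation}
Set
\begin{align*}
X_\pm&:=\frac{\phi'-\phi}\ell\pm\frac{\rho-\rho'}2,\\
Y_\pm&:=-\frac\rho\ell\bigl(G_m\cdot y_{m+1}+G'_{m'}\cdot y'_{m'}\bigr)\pm\frac\rho2\bigl(K(G'_{m'})-K(G_m)\bigr).
\end{align*}
Let $[t]_a$ denote the projection of $t$ onto $[-a,a]$. To the parameters $r_1$, $r_1'$, $\theta_1$, $\ell-\theta_1'$ we associate, in this order, the functions
\begin{align*}
F_1&:=r_1-1-[r_1-1-X_+]_{\sqrt\delta},& F_3&:=\lambda-E_*-[\lambda-E_*-Y_+]_{\delta E_*/2},\\
F_2&:=r_1'-1-[r_1'-1-X_-]_{\sqrt\delta},& F_4&:=\lambda'-E_*-[\lambda'-E_*-Y_-]_{\delta E_*/2}.
\end{align*}
They satisfy the sign conditions of Lemma \ref{lem:fix}. This is obvious for $F_1,F_2$, and follows from Lemma \ref{lem:shoot}(ii) for $F_3,F_4$. We take the point given by Lemma \ref{lem:fix}.

\medskip\noindent\textbf{Step 2}: Proof of \eqref{eq:match}.

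Since $F_3=F_4=0$, Lemma \ref{lem:shoot}(iii) applies on both sides. It gives
$$
\rho-\rho'=r_1-r_1'+O(\delta),\qquad
\frac{\phi'-\phi}\ell=1-\frac1{2r_1}-\frac1{2r_1'}+O(\delta)=\frac{r_1+r_1'}2-1+O(\delta).
$$
So the arguments of the projections in $F_1$ and $F_2$ are $O(\delta)$. These projections are therefore inactive, and $X_+=X_-=0$. This is the first condition in \eqref{eq:match}.

Now, by \eqref{eq:energy}, $\rho(K(G'_{m'})-K(G_m))=\lambda-\lambda'+O(h)$. By Lemma \ref{lem:shoot}(iii) and the definition of $E_*$,
$$
\rho\bigl(G_m\cdot y_{m+1}+G'_{m'}\cdot y'_{m'}\bigr)=\ell E_*-\frac\ell2(\lambda+\lambda')+O(\beta\tau).
$$
So the arguments of the projections in $F_3$ and $F_4$ are $O(\delta^2\tau)$. These projections are inactive too, and $Y_+=Y_-=0$. Thus $G_m$ and $-G'_{m'}$ have the same length and the same radial component. Their angular components are positive by Lemma \ref{lem:half}(ii), so they are equal.

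\medskip\noindent\textbf{Step 3}: The configuration is admissible and separated.

Admissibility follows from \eqref{eq:L}, \eqref{eq:energy}, Lemma \ref{lem:half}(iv) and Lemma \ref{lem:shoot}(iii). Hence $\qq=\TT(y,G,\qq)$.

We relabel the points as $y_1,\dots,y_k$, and let $e_l$ be the direction of $G_{l,l+1}$. Then $y_{l+1}-y_l=h(e_l+o(1))$ and $|e_{l+1}-e_l|=o(1)$. All the angles lie in $[c\tau,\ell-c\tau]$, and $\ell\le\ell_0$. So it suffices to check the separation in the universal cover.

If $2\le j-i\le10$, then $\dist(y_i,y_j)\geq(2-o(1))h$. Let $j-i>10$. If $|e_l^\theta|\geq1/2$ for all $l\in[i,j)$, then $e_l^\theta$ has a constant sign, so $|\theta_j-\theta_i|\geq4h$, which is enough. Otherwise there are ten consecutive indices $l\in[i,j)$ with $|e_l^\theta|\le3/5$. By Lemma \ref{lem:half}(ii) they belong to a tail, say the first one, and then $\theta_i\le\beta+Ch$. If $\theta_j\geq2\beta$ there is nothing to prove. If $\theta_j<2\beta$, then by Lemma \ref{lem:half}(iii) the radius decreases at every step from $i$ to $j$, and it decreases by at least $7h$ during those ten steps. So the configuration is separated.

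Finally, all the radii are $1+O(\sqrt\delta)$, and the angles go from $o(1)$ to $\ell-o(1)$ with steps $O(h)$. This gives the bound on the Hausdorff distance.
\end{proof}

\section{Solution of the discrete problem on a closed curve}

Now let $I$ be a whole component of $\partial D$, so that $f>0$ everywhere and $\ell=\ell_0$. A closed chain can slide along itself at almost no cost. We remove this degeneracy by attaching a short branch, which is held near a maximum point of $f$. Let
$$
J:=\bigl\lfloor\sqrt{\log(1/h)}\bigr\rfloor,\qquad\text{so that}\qquad h\ll Jh\ll\tau .
$$

\begin{proposition}\label{prop:loop}
Consider the cycle with vertices $0,\dots,k-1$, with a path of $J$ further vertices attached to the vertex $0$. For large $k$ there is an admissible separated configuration which solves \eqref{eq:L}--\eqref{eq:B} with $\qq=\TT(y,G,\qq)$, except possibly for the angular component of \eqref{eq:B} at the vertex $0$ when $f$ is constant. The set of its points converges to the circle $\{r=1\}$ as $k\to\infty$.
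\end{proposition}

\begin{proof}
Suppose first that $f$ is not constant. Consider the component of $\{|f'|<f/100\}\subset\R$ containing a maximum point of $f$. It contains a point with $f'<0$ to the right of the maximum point. Otherwise $f$ would be constant on the right part of this component, which would then be a half line. Similarly it contains a point with $f'>0$ to the left. So there are $\phi_-<\phi_+$ such that
$$
f'(\phi_-)>0>f'(\phi_+),\qquad |f'|\le f/100\quad\text{on }[\phi_-,\phi_+].
$$
For a large constant $\Lambda'$, to be chosen, our parameters are
$$
|\rho-1|\le\tfrac14,\qquad \phi\in[\phi_-,\phi_+],\qquad|\mathsf e|\le\Lambda'\tau,\qquad|\mathsf p|\le(\Lambda')^2\tau .
$$
The constants in $O(\cdot)$ below do not depend on $\Lambda'$, provided that $h$ is small in terms of it. As before, the errors in \eqref{eq:chain} are taken from $\qq\in\KK$, and the edges are oriented in the direction of shooting.

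\medskip\noindent\textbf{Step 1}: The shooting.

We first construct the branch from its free end. We run \eqref{eq:chain} for $J$ steps from $\hat y_1=(\rho,\phi)$ and $\hat G_0=0$, and we set $y_0:=\hat y_{J+1}$. Then
\begin{equation}\label{eq:branch}
\hat G_i=ih\bigl(\nabla V(\hat y_1)+o(1)\bigr),\qquad \nabla V(\hat y_1)=\rho^{-2}\bigl(f'(\phi)\et-f(\phi)\er\bigr).
\end{equation}
Next, let $G_0$ be the vector with positive angular component such that $G_0\cdot y_0=\mathsf p$ and $K(G_0)=V(y_0)-\mathsf e$. We set $y_1:=y_0+h\Phi(G_0)+h^2\zeta_{01}$, and we run \eqref{eq:chain} for $k$ steps. At the last step $\zeta_k=0$, and $\xi_k$ has the same polar components as $\xi_0$.

For this chain $E=\mathsf e+O(h)$. As long as $r_i\geq1/2$, Lemma \ref{lem:energy} gives $|G_i|\geq c$ and
\begin{equation}\label{eq:radial}
G_i\cdot y_i=\mathsf p-\mathsf e\,hi+O(\tau).
\end{equation}
By induction, for all $i$ we then have $G_i/|G_i|=\et+o(1)$ and $r_i=\rho+o(1)$.

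Set $\widetilde G:=G_0-\hat G_J$. The configuration with points $\hat y_1,\dots,\hat y_J,y_0,\dots,y_{k-1}$ solves \eqref{eq:L}--\eqref{eq:B} if $r_k=r_0$, $\theta_k=\theta_0+\ell$, and $G_k$ has the same polar components as $\widetilde G$.

\medskip\noindent\textbf{Step 2}: The sign conditions.

We define
\begin{align*}
F_\rho&:=\ell-(\theta_k-\theta_0)=\ell\,(1-1/\rho)+o(1),\\
F_\phi&:=\bigl(K(\widetilde G)-V(y_0)\bigr)-\bigl(K(G_k)-V(y_k)\bigr),\\
F_{\mathsf e}&:=\widetilde G\cdot y_0-G_k\cdot y_k=\ell\,\mathsf e+O(\tau),\\
F_{\mathsf p}&:=r_k-r_0=\sum_{i=0}^{k-1}h(1+\tau|G_i|)\frac{G_i\cdot y_i}{r_i|G_i|}+O(h).
\end{align*}
By \eqref{eq:energy} and \eqref{eq:branch}, and since $\nabla K(G_0)=\et+o(1)$,
$$
F_\phi=K(\widetilde G)-K(G_0)+O(h)=-Jh\bigl(\rho^{-2}f'(\phi)+o(1)\bigr).
$$
So $F_\rho$ and $F_\phi$ satisfy the sign conditions of Lemma \ref{lem:fix}. By \eqref{eq:radial}, the same holds for $F_{\mathsf e}$ and $F_{\mathsf p}$ if $\Lambda'$ is large.

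At the point given by Lemma \ref{lem:fix} we have $y_k=y_0$ in $W$, and $\rho=1+o(1)$. The vectors $G_k$ and $\widetilde G$ have the same radial component, the same length, and positive angular components. So they are equal.

If $f$ is constant, we fix $\phi=0$ and omit $F_\phi$. We obtain all the equations except the angular component of \eqref{eq:B} at the vertex $0$.

\medskip\noindent\textbf{Step 3}: Conclusion.

The steps along the cycle are $h(\et+o(1))$. By \eqref{eq:branch}, the steps from $y_0$ along the branch are $h(\mathbf v+o(1))$, where the unit vector $\mathbf v$ forms an angle at most $1/100$ with $\er$. Moreover $|\hat G_i|\geq ch$. So the configuration is admissible and separated, and $\qq=\TT(y,G,\qq)$ by Lemma \ref{lem:fix}. All the radii tend to $1$, which gives the last assertion.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:exist}}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
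Let $h=\ell/k$, so that $R=2k/\ell$. If $I$ is an arc, we take the configuration of Proposition \ref{prop:arc}, with $\delta=\delta_k\to0$ so slowly that $k\geq k(\delta_k)$. If $I$ is a closed curve, we take the configuration of Proposition \ref{prop:loop}. In both cases Proposition \ref{prop:red} gives a free boundary $1$-surface $\Gamma_k$.

The graph has $k(1+o(1))$ vertices, which gives the area. The surface $R^{-1}\Gamma_k$ is within Hausdorff distance $2/R$ of the points $\Psi(y_i,0)$, so it converges to $\overline I$. Finally $\Gamma_k$ is orientable and homotopy equivalent to the graph. So it is a disc in the first case and an annulus in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem A, (i) implies (ii) and (iii). Each of (ii) and (iii) implies (iv).

Suppose that (iv) holds. By Theorem \ref{thm:exist} and scaling, $\kappa\geq0$ on $\partial D$. Then $D$ has positive Euler characteristic by the Gauss--Bonnet formula, so it is a disc. It is classical that a disc of $\Sph^2$ whose boundary has nonnegative geodesic curvature is convex. Hence $\Sigma_D$ is convex.
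\end{proof}

\appendix

\section{Some facts on Delaunay necks}

Consider in $\R^3$ the unduloid with principal curvatures adding up to $2$ and with small waist radius $\eps$. Let $\varrho$ be the distance from the axis. The \emph{neck} is the component of $\{\varrho\le1/2\}$ containing a given waist. Let $t$ be the distance from the plane of this waist, and let $\psi$ be the angle between the meridian and the axis. The classical first integral is
\begin{equation}\label{eq:firstint}
\cos\psi=\varrho+\frac{\eps(1-\eps)}\varrho .
\end{equation}
So the principal curvatures are $1\pm\eps(1-\eps)/\varrho^2$, and on each side of the neck
\begin{equation}\label{eq:t}
t(\varrho)=\int_\eps^\varrho\frac{s^2+\eps(1-\eps)}{\sqrt{(s^2-\eps^2)((1-\eps)^2-s^2)}}\,ds .
\end{equation}

\begin{lemma}\label{lem:del}
\begin{enumerate}[label=(\roman*),leftmargin=3em]
\item $t(\varrho)=1-\sqrt{1-\varrho^2}+\eps\log(1/\eps)+O(\eps)$ in $C^6([1/40,1/2])$.
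\item $t(\varrho)\geq c(\varrho^2+\eps)$ for $\varrho\geq2\eps$.
\item The second fundamental form satisfies $|\nabla^jA|\le C_j\varrho^{-1-j}$. As $\eps\to0$, the neck dilated by $1/\eps$ converges to the catenoid. If $\eps\ll\varrho_0\ll1$, each side dilated by $1/\varrho_0$ converges to a punctured plane. Both convergences are smooth on compact sets.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eps<s\le1/2$ we have $((1-\eps)^2-s^2)^{-1/2}=(1-s^2)^{-1/2}+O(\eps)$ and
$$
0\le\frac{s^2}{\sqrt{s^2-\eps^2}}-s\le\frac{\eps^2}{\sqrt{s^2-\eps^2}} .
$$
So the term $s^2$ in \eqref{eq:t} contributes $1-\sqrt{1-\varrho^2}+O(\eps)$. The other term contributes $\eps\operatorname{arccosh}(\varrho/\eps)+O(\eps)$. This gives (i) in $C^0$, and the derivatives are estimated directly from the integrand.

The denominator in \eqref{eq:t} is at most $s$. So $t\geq\frac12(\varrho^2-\eps^2)+\eps(1-\eps)\log(\varrho/\eps)$, which gives (ii). Statement (iii) follows by rescaling \eqref{eq:firstint} and the formula for the principal curvatures.
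\end{proof}

\end{document}
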